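\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{\bf Small Cancellation for Automorphism Orbits in Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris and Quorning found a word in $\F_2$ whose images under all automorphisms jointly satisfy $C'(1/6)$, and asked about higher rank. We prove that in every finite rank $r\geq 2$, and for every $\lambda>0$, the whole orbit of a generic word satisfies $C'(\lambda)$. For $N$ random words of length $\ell$ we show that the threshold for $\lambda$ is $r\log(N\ell)/\ell$, up to absolute constants.

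For optimally chosen words we obtain sharp asymptotics, which agree with the counting bounds for ordinary small cancellation. We also determine which elements have a power with a small cancellation orbit. As an application, every probability measure preserving action of $\Out(\F_r)$ is realized by a characteristic random subgroup with small cancellation quotients.
\end{abstract}

\section{Introduction}

{\bf (A)} Let $F=\F_r$ be the free group with basis $A=\{a_1,\dots,a_r\}$, where $2\leq r<\infty$. Put $q=2r-1$, and let $0<\lambda\leq 1$. A set $S\subseteq F\setminus\{1\}$ satisfies {\bf $C'(\lambda)$} if, whenever $x\neq y$ are cyclically reduced conjugates of elements of $S\cup S^{-1}$, every common initial segment of $x$ and $y$ has length less than $\lambda|x|$. The {\bf orbit} of a family $R$ of elements of $F$ is the set $\{\phi(w)\mid \phi\in\Aut(F),\ w\in R\}$.

In their work on co-induction of invariant random subgroups, Kechris and Quorning \cite[Theorem 1.6]{KQ18} proved that the orbit of $aba^2b^2\cdots a^nb^n$ in $\F_2$ satisfies $C'(1/6)$ when $n>101$. They state this for a transversal of the inner automorphisms, which is equivalent, since $C'(\lambda)$ depends only on conjugacy classes. Their proof rests on an explicit description of $\Out(\F_2)$, and they ask whether an analogous theorem holds for $r>2$.

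We answer this question in a stronger form. Call a family $R$ of non-trivial elements {\bf $\lambda$-independent} if
\begin{itemize}
\item[(a)] no element of $R$ is a proper power;
\item[(b)] the conjugacy classes of $\phi(w)^\epsilon$, for $\phi\in\Out(F)$, $w\in R$ and $\epsilon=\pm1$, are pairwise distinct;
\item[(c)] the orbit of $R$ satisfies $C'(\lambda)$.
\end{itemize}
A word $w$ is $\lambda$-independent if $\{w\}$ is.

\begin{thm}\label{main}
For every $r\geq 2$ and $0<\lambda\leq1$, the proportion of cyclically reduced words of length $\ell$ in $\F_r$ that are $\lambda$-independent tends to $1$ exponentially fast as $\ell\to\infty$.
\end{thm}

\medskip
{\bf (B)} The closest earlier result is a recent theorem of Kapovich \cite[Theorem A]{K26}. For a family $R$ consisting of a fixed number of random words of length $\ell$, he shows that with exponentially high probability each image $\phi(R)$, {\it taken by itself}, satisfies $C'(\lambda)$. He also shows that the worst ratio of piece length to word length is $O(\log\ell/\ell)$ in probability. That theorem does not bound the pieces shared by $\phi(R)$ and $\psi(R)$ for different $\phi$ and $\psi$, as the question of Kechris and Quorning requires. The next theorem bounds these pieces too. It also allows exponentially many words and gives the correct dependence on the rank.

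\begin{thm}\label{random}
Let $R$ consist of $N$ independent, uniformly random, cyclically reduced words of length $\ell$ in $\F_r$.

(i) There are an absolute constant $c>0$ and a constant $C_r$, depending only on $r$, such that $R$ is $\lambda$-independent with probability at least
\[1-C_r(N\ell)^2\exp(-c\lambda\ell/r).\]

(ii) If $\lambda\leq 1/2$ and $r\log(N\ell)\geq 4\lambda\ell$, then the probability that the orbit of $R$ satisfies $C'(\lambda)$ tends to $0$ as $\ell\to\infty$, uniformly in $N$ and $\lambda$.
\end{thm}

Theorem \ref{main} is the case $N=1$ of (i). For one random word, the two parts show that the infimum of the admissible $\lambda$ has order $r\log\ell/\ell$. In Gromov's density model, where $N=\lceil q^{d\ell}\rceil$, they show that the transition occurs at densities of order $\lambda/(r\log r)$. For $R$ itself, without automorphisms, the critical density is $\lambda/2$; see \cite[\S9.B]{Gr93}.

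\medskip
{\bf (C)} Thus for random words in large rank it is much harder to satisfy $C'(\lambda)$ along the whole orbit. For well chosen words, the extra requirement asymptotically costs nothing.

\begin{thm}\label{sharp}
Fix $r\geq 2$.

(i) The least length of a $\lambda$-independent word is
\[(1+o(1))\,\lambda^{-1}\log_q(\lambda^{-1})\qquad\text{as }\lambda\to0.\]

(ii) For fixed $\lambda\leq1/2$, the largest size of a $\lambda$-independent set of words of length at most $\ell$ is $q^{(\lambda+o(1))\ell}$ as $\ell\to\infty$.
\end{thm}

In both parts the optimality comes from counting subwords, and the same count limits ordinary $C'(\lambda)$ sets. If proper powers are allowed, there is a complete classification, with an exponent that depends neither on the word nor on the rank.

\begin{thm}\label{powers}
Let $w\in F\setminus\{1\}$. If $w$ lies in no proper free factor, then the orbit of $w^k$ satisfies $C'(\lambda)$ whenever $\lambda>5/k$. In particular, the orbit of $w^{31}$ satisfies $C'(1/6)$. If $w$ lies in a proper free factor, then for every $k\geq1$ the orbit of $w^k$ fails $C'(1)$.
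\end{thm}

The proof of the last assertion also applies to every non-trivial element of $\F_\infty$. So the range of ranks in Theorem \ref{main} cannot be enlarged.

\medskip
{\bf (D)} A {\bf characteristic random subgroup} of $F$ is an $\Aut(F)$-invariant Borel probability measure on the space of subgroups of $F$. These were studied by Bowen, Grigorchuk and Kravchenko \cite{BGK17}, and constructing them was the purpose of the small cancellation theorem in \cite{KQ18}. Genevois and Horbez \cite{GH21} later proved that $\Aut(F)$ is acylindrically hyperbolic. Using this, Glasner and Hase \cite{GlH22} constructed faithful weakly mixing examples, and Osin \cite{O22} embedded the shift $2^{\Out(F)}$ equivariantly in the space of normal subgroups of $F$. Our results give such an embedding in which every quotient is a classical small cancellation group.

\begin{thm}\label{crs}
Let $\lambda\leq1/6$. There is a continuous, injective, $\Aut(F)$-equivariant map $S\mapsto N_S$ from $2^{\Out(F)\times\N}$ to the space of normal subgroups of $F$, such that each $N_S$ is the normal closure of a $C'(\lambda)$ set containing no proper powers. Every measure preserving action of $\Out(F)$ on a standard probability space is isomorphic to the action on a characteristic random subgroup concentrated on these $N_S$.
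\end{thm}

We also extend \cite[Corollary 1.7]{KQ18} to generic classes in every rank. The existence of one such class can already be extracted from the proof in \cite{O22}.

\begin{cor}\label{classes}
For an exponentially generic set of cyclically reduced words $w\in F$, the conjugacy class of $w$ is disjoint from the subgroup generated by its images under the non-trivial elements of $\Out(F)$.
\end{cor}

\medskip
{\bf (E)} The main step is the following rigidity statement. If two lines in a Cayley tree overlap along a statistically typical word, then their overlap is strictly longer in every essentially different basis. Consequently two lines can have a typical overlap in essentially only one basis. This is a version, for segments, of the strict minimality of generic cyclic words proved by Kapovich, Schupp and Shpilrain \cite{KSS06}.

Our tool is the slices of Guirardel's core \cite{Gu05}, which were used for free group automorphisms in \cite{BBC10}. The restriction on their shape in Lemma \ref{slice} is a form of Whitehead's cut vertex argument \cite{W36}. Related uses of that argument appear in \cite{BBW23} and \cite{KOOS25}. Proposition \ref{compare} is an explicit counterpart of the comparison between generic and extremal stretching in \cite{KL15} and \cite{K26}, where it is obtained from geodesic currents.

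Sections 2 and 3 set up lines and slices, and Section 4 derives a sufficient criterion for $\lambda$-independence. Theorems \ref{random}, \ref{sharp}, \ref{powers} and \ref{crs} are proved in Sections 5, 6, 7 and 8, respectively.

\section{Lines and small cancellation}

We begin by expressing small cancellation in terms of overlaps of axes.

For a basis $B$ of $F$, let $T_B$ be the Cayley tree, with an edge labelled $b$ from $g$ to $gb$, and let $\|g\|_B$ denote cyclically reduced length. The space of ends of each $T_B$ is canonically identified with $\partial F$. A {\bf line} is a pair of distinct points of $\partial F$, and it is realized in each $T_B$ as a bi-infinite geodesic. An edge $e$ of $T_B$ divides $\partial F$ into two clopen sets, its {\bf sides}. A line {\bf crosses} $e$ if it has one end in each side. We write $o_B(L,L')$ for the number of edges of $T_B$ crossed by both $L$ and $L'$.

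Let $L_g$ be the axis of $g\neq1$. Then $\|g\|_B$ is the number of $\langle g\rangle$-orbits of edges of $T_B$ crossed by $L_g$. If $w$ is cyclically reduced, then $L_w$ passes through $1$ in $T_A$ and reads the bi-infinite periodic word $w^\infty$. For $\psi\in\Aut(F)$ we have $\psi L_g=L_{\psi(g)}$ and $o_{\psi(B)}(\psi L,\psi L')=o_B(L,L')$. We will use the standard fact
\begin{equation}\label{commute}
o_B(L_g,L_h)\geq\|g\|_B+\|h\|_B\implies L_g=L_h.
\end{equation}
Indeed, after inverting $h$ if necessary, $gh$ and $hg$ agree at a vertex of the overlap, so $g$ and $h$ commute.

A {\bf letter} is an element of $A^{\pm1}$, and a {\bf relabelling} is an automorphism that permutes the letters. A basis $B$ is {\bf equivalent} to $A$ if $B^{\pm1}=hA^{\pm1}h^{-1}$ for some $h\in F$. So $\psi(A)$ is equivalent to $A$ exactly when $\psi$ is a relabelling followed by an inner automorphism.

Given a family $R$, call a triple $(w,w',\psi)\in R\times R\times\Aut(F)$ {\bf trivial} if $w$ and $w'$ are the same member of $R$ and $\psi$ is conjugation by a power of $w$.

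\begin{lem}\label{geom}
Suppose that $o_B(L_w,\psi L_{w'})<\lambda\|w\|_B$ for every basis $B$ and every non-trivial triple $(w,w',\psi)$. Then $R$ is $\lambda$-independent.
\end{lem}

\begin{proof}
The hypothesis shows that $\psi L_{w'}=L_w$ only for trivial triples. Applying this to conjugation by a root of $w$ gives (a). Applying it to an equation $\psi(w')=w^{\pm1}$ gives (b).

For (c), let $x=\phi(w)^{\pm1}$ and $y=\phi'(w')^{\pm1}$ be distinct cyclically reduced words with a non-empty common initial segment $p$. Then $y\neq x^{-1}$, since $x$ and $x^{-1}$ begin with different letters. So $(w,w',\phi^{-1}\phi')$ is non-trivial. With $B=\phi^{-1}(A)$ we get
\[|p|\leq o_A(L_x,L_y)=o_B(L_w,\phi^{-1}\phi'L_{w'})<\lambda\|w\|_B=\lambda|x|.\qedhere\]
\end{proof}

The next observation is the source of long pieces in our negative results.

\begin{lem}\label{insert}
Let $a_r^{\epsilon_1}y_1\cdots a_r^{\epsilon_j}y_j$ be cyclically reduced, where $j\geq 1$, $\epsilon_i=\pm1$ and $y_i\in\langle a_1,\dots,a_{r-1}\rangle$. Let $v\in\langle a_1,\dots,a_{r-1}\rangle$, and let $\phi$ send $a_r$ to $va_r$ and fix the other generators. Then a cyclically reduced form of the image under $\phi$ is obtained by replacing each $y_i$ by the reduced form of
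\[y_i,\qquad y_iv,\qquad v^{-1}y_i\qquad\text{or}\qquad v^{-1}y_iv,\]
according as $(\epsilon_i,\epsilon_{i+1})$ is $(1,-1)$, $(1,1)$, $(-1,-1)$ or $(-1,1)$, with indices modulo $j$.
\end{lem}

\begin{proof}
Substitution gives these words. In the first and last cases $y_i\neq1$, so no letter $a_r^{\pm1}$ cancels.
\end{proof}

\section{Slices}

In this section we describe how an edge of $T_B$ is seen from $T_A$. The basis $A$ plays no special role, and later we will also use the results with $A$ and $B$ exchanged.

A {\bf turn} of a reduced word is a pair $\{x^{-1},y\}$, where $xy$ is a subword of length two. These are the labels of the two directions that the corresponding path uses at a vertex. A turn {\bf joins} two disjoint sets of letters if it has an element in each. Call a reduced word {\bf $2$-connected} if, for every letter $x$ and every partition of the remaining letters into non-empty sets $P$ and $Q$, some turn of the word joins $P$ and $Q$. We apply properties of words to segments of $T_A$ through their labels.

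Let $e$ be an edge of $T_B$, and colour its sides black and white. For a vertex $v$ of $T_A$ and a letter $x$, let $Z(v,x)\subseteq\partial F$ be the set of ends reached from $v$ through the edge labelled $x$. The {\bf direction} $(v,x)$ is black or white if all of $Z(v,x)$ is, and is {\bf mixed} otherwise.

\begin{lem}\label{slice}
To each edge $e$ of $T_B$ one can assign, $F$-equivariantly, a non-empty finite subtree $K_e$ of $T_A$ such that:
\begin{itemize}
\item[(1)] no direction leaving $K_e$ is mixed;
\item[(2)] at each vertex of degree at most $1$ in $K_e$, both colours occur among the directions leaving $K_e$;
\item[(3)] $K_e$ contains no $2$-connected segment.
\end{itemize}
\end{lem}

\begin{proof}
As $F$ acts freely on edges, it is enough to treat one edge $e$ in each orbit. The sides of $e$ are clopen, so only finitely many directions pointing away from $1$ are mixed.

Suppose first that no edge of $T_A$ is mixed in both directions. A path that follows mixed directions never backtracks, so it stops at a vertex $v$ with no mixed direction. Then $K_e=\{v\}$ works.

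Otherwise, let $K_e$ be the union of the edges that are mixed in both directions. This set is finite. It is connected, because each side of an edge lying between two such edges contains a side of one of them. An edge leaving $K_e$ is mixed in the direction pointing towards $K_e$, so it is not mixed in the other direction. This gives (1). If $v$ is a leaf, then the edge of $K_e$ at $v$ is mixed in the direction pointing towards $v$. This gives (2).

For (3), fix a leaf $v$, and let $x$ label the direction from $v$ into $K_e$. Partition the other letters into $P$ and $Q$ according to whether they are black or white at $v$. Both sets are non-empty. Suppose a segment of $K_e$ has a turn $\{y,z\}$ at a vertex $v'$, with $y\in P$ and $z\in Q$. Then $(v',y)$ and $(v',z)$ are mixed. Choose $h\in F$ with $hv'=v$. Both sides of $he$ meet the black set $Z(v,y)$, and both meet the white set $Z(v,z)$. So each side of $he$ meets each side of $e$, which is impossible for two edges of a tree.
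\end{proof}

We call $K_e$ the {\bf slice} of $e$. By (1), a line crosses $e$ if and only if it meets $K_e$ and leaves it through two directions of different colours. For a vertex $v$ of $K_e$, let $P_v$ and $Q_v$ be the sets of labels of the black and white directions leaving $K_e$ at $v$.

The {\bf projection} of a line $L'$ to a line $L$ in $T_A$ is $L\cap L'$ if this is non-empty, and is otherwise the vertex of $L$ closest to $L'$. A subtree that meets both lines meets the projection. Therefore
\begin{equation}\label{meets}
\text{if $L$ and $L'$ both cross $e$, then $K_e$ meets the projection of $L'$ to $L$.}
\end{equation}

Now orient $L$, and write $\sigma^-$ and $\sigma^+$ for the first and last vertices of a segment $\sigma$ of $L$. Suppose that $\sigma$ and $\tau=g\sigma$ are $2$-connected segments of $L$, with $\sigma^-<\tau^-=g\sigma^-$. Let $\E(\sigma,\tau)$ be the set of edges $e$ of $T_B$ that are crossed by $L$ and for which the first vertex of $L\cap K_e$ lies in $(\sigma^-,\tau^-]$.

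\begin{lem}\label{count}
In this situation the following hold.
\begin{itemize}
\item[(1)] $|\E(\sigma,\tau)|=\|g\|_B$, and every line containing $\sigma$ and $\tau$ crosses all edges in $\E(\sigma,\tau)$.
\item[(2)] If the projection of $L'$ to $L$ lies in $[\sigma^+,\tau^-]$, then $o_B(L,L')\leq|\E(\sigma,\tau)|$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $\rho=[\sigma^-,\tau^+]$. If $L\cap K_e$ begins in $(\sigma^-,\tau^-]$, then it ends before $\tau^+$, since it cannot contain $\tau$. So it lies in the interior of $\rho$. Every line containing $\rho$ then meets $K_e$ in the same segment and leaves it through the same directions. Hence $\E(\sigma,\tau)$ is the same for all lines containing $\rho$, oriented as $\rho$ is.

The axis $L_g$ is one of these lines, because $g$ carries each edge of $\sigma$ to a coherently oriented edge further along $L$. As $(\sigma^-,\tau^-]$ is a fundamental domain for $g$ on $L_g$, each $\langle g\rangle$-orbit of edges crossed by $L_g$ has exactly one member in $\E(\sigma,\tau)$.

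(2) Let $e$ be crossed by both lines. By \eqref{meets}, the segment $L\cap K_e$ has a vertex in $[\sigma^+,\tau^-]$. It does not contain $\sigma$, so it begins in $(\sigma^-,\tau^-]$.
\end{proof}

\section{A sufficient criterion}

Here we show that $\lambda$-independence follows from two conditions on subwords in the single basis $A$.

\subsection{Typical words}

Let $\Omega$ be the set of reduced words of length three, and let $\mu$ be the uniform probability measure on $\Omega$. For $E\subseteq\Omega$, let $n_E(v)$ count the occurrences of elements of $E$ in a word $v$. A reduced word $v$ of length $t>20r$ is {\bf typical} if
\begin{equation}\label{typ}
|n_E(v)-\mu(E)t|\leq\tfrac1{10}\mu(E)t\qquad\text{for all $E$ with }\mu(E)\geq\tfrac1{4r}.
\end{equation}
This property is invariant under inversion and relabelling. Taking for $E$ the words with a prescribed first generator, or with a prescribed kind of first turn, we see that a typical word of length $t$ satisfies:
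\begin{itemize}
\item[(T1)] each generator occurs at least once and, counting both signs, at most $1.1t/r+2<1.2t/r$ times;
\item[(T2)] if $P$ and $Q$ are disjoint sets of letters with $|P||Q|\geq q/4$, then at least $0.9|P||Q|t/(rq)$ turns, counted with multiplicity, join $P$ and $Q$.
\end{itemize}
By (T2), typical words are $2$-connected.

A cyclically reduced word $w$ is {\bf $m$-typical} if all subwords of $w^\infty$ of length at least $m$ are typical. A member $w$ of a family $R$ of cyclically reduced words is {\bf $n$-separated} in $R$ if the following holds. Whenever a subword of $w^\infty$ of length $n$ occurs in $(\theta(w')^\epsilon)^\infty$, with $w'\in R$, $\theta$ a relabelling and $\epsilon=\pm1$, then $w'$ is the member $w$, $\theta$ is the identity, $\epsilon=1$, and the two positions agree modulo $|w|$.

\subsection{Overlaps in the given basis}

\begin{prop}\label{expand}
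Let $B$ be a basis that is not equivalent to $A$.
\begin{itemize}
\item[(1)] If two lines share a typical segment $J$ in $T_A$, then they share more than $|J|$ edges in $T_B$.
\item[(2)] If $g$ is cyclically reduced and typical, then $\|g\|_B>\|g\|_A$.
\end{itemize}
\end{prop}

\begin{proof}
Call an edge $e$ of $T_B$ {\it standard} if it has the same sides as an edge of $T_A$. Different orbits of standard edges correspond to different generators in $A$. If all $r$ orbits were standard, the two trees would have the same family of sides. The inclusions among the sides determine the tree, so $T_A$ and $T_B$ would be equivariantly isomorphic. Comparing the neighbours of corresponding vertices, we would find that $B$ is equivalent to $A$. So some orbit is non-standard.

Put $t=|J|$. For each orbit $Fe$ we find edges in it that are crossed by every line through $J$. If $e$ is standard and corresponds to $a\in A$, we obtain one such edge for each occurrence of $a^{\pm1}$ in $J$.

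Suppose $e$ is non-standard. If $v\in K_e$, and $hv$ is an interior vertex of $J$ at which the turn joins $P_v$ and $Q_v$, then every line through $J$ crosses $he$ and meets $K_{he}$ only in $hv$. Different pairs $(v,hv)$ therefore give different edges $he$. If $K_e$ has an edge, it has two leaves, and $|P_v||Q_v|\geq2r-2$ at each of them. If $K_e=\{v\}$, then $|P_v|,|Q_v|\geq2$, since $e$ is non-standard, and so $|P_v||Q_v|\geq4r-4$. In both cases (T2) gives at least
\[0.9\,\frac{4r-4}{2r-1}\cdot\frac tr\geq1.2\,\frac tr\]
edges. By (T1), this exceeds the number of occurrences of any one generator in $J$.

Match the non-standard orbits with the generators not used by standard orbits, and sum. We get more than $t$ edges, which proves (1). For (2), take $J=[1,g]$. The edges found above lie in distinct $\langle g\rangle$-orbits, as they are attached to edges or interior vertices of a single fundamental segment.
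\end{proof}

\begin{prop}\label{rigid}
Let $R$ be a family of $m$-typical words, and let $w$ be $n$-separated in $R$, where $n\geq m$. Then $o_A(L_w,\psi L_{w'})<n$ for every non-trivial triple $(w,w',\psi)$.
\end{prop}

\begin{proof}
Put $L=L_w$, $L'=\psi L_{w'}$ and $B=\psi(A)$, and suppose $o_A(L,L')\geq n$. If $B$ is equivalent to $A$, then $L'=hL_{\theta(w')}$ for a relabelling $\theta$ and some $h\in F$, where $\psi$ is $\theta$ followed by conjugation by $h$. Separation gives $w'=w$, $\theta={\rm id}$ and $h\in\langle w\rangle$, so the triple is trivial.

Assume then that $B$ is not equivalent to $A$. In $T_B$, the line $L'$ reads $(w')^\infty$ in the letters $\psi(a_i)^{\pm1}$. If the overlap is finite, it is typical in $T_A$, so Proposition \ref{expand}(1) gives $o_B(L,L')>o_A(L,L')\geq m$. The overlap in $T_B$ is then a finite segment of $L'$ of length at least $m$, so it is typical with respect to $B$. Exchanging the bases gives $o_A(L,L')>o_B(L,L')$, a contradiction.

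If the overlap is infinite, then $L=L'$ by \eqref{commute}. A high common power $g$ of $w$ and $\psi(w')$ is cyclically reduced and typical in both bases. Proposition \ref{expand}(2) gives $\|g\|_B>\|g\|_A>\|g\|_B$, again a contradiction.
\end{proof}

\subsection{Overlaps in an arbitrary basis}

\begin{prop}\label{compare}
Let $w$ be $m$-typical of length $\ell\geq m$, and let $L'$ be a line with $o_A(L_w,L')<m$. Then for every basis $B$,
\[o_B(L_w,L')\leq\frac{144\,m}{\ell}\,\|w\|_B.\]
\end{prop}

\begin{proof}
Put $L=L_w$, fix an edge $e$ of $T_B$, and let $K=K_e$. Let $\alpha$ be the number of edges in $Fe$ crossed by both $L$ and $L'$. Let $\gamma$ be the number of $\langle w\rangle$-orbits of edges in $Fe$ crossed by $L$. It suffices to prove $\alpha\leq144m\gamma/\ell$ and to sum over the $r$ orbits $Fe$.

For a vertex $v$ of $K$, let $d_v$ be its degree in $K$, and let $s_v=\min\{|P_v|,|Q_v|\}$. Call $v$ a {\it tube} if $d_v=2$ and $s_v=0$. All directions leaving $K$ at a tube have one colour, which we call the colour of the tube. A {\it switch} is an edge of $K$ joining tubes of different colours. Let $D$ be the number of switches, and put
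\[S=\sum_{v:\ d_v\leq r}s_v.\]

\medskip
{\bf Claim 1:} $\gamma\geq0.9\,\ell(S+D)/(4r)$.

\medskip
{\it Proof of Claim 1.} Consider the typical segment $[1,w]$ of $L$. If $d_v\leq r$ and $s_v\geq1$, then $|P_v||Q_v|\geq s_vr/2\geq s_vq/4$. By (T2), there are at least $0.9\,s_v\ell/(4r)$ interior vertices $hv$ of this segment at which the turn joins $P_v$ and $Q_v$. For each of them, $L$ crosses $he$ and $L\cap hK=\{hv\}$.

For a switch $f$, consider the words of length three that enter $K$ at one endpoint of $f$, traverse $f$, and leave $K$ at the other endpoint. With both orientations included, they form a set of measure $(2r-2)^2/(rq^2)\geq1/(4r)$. So they have at least $0.9\,\ell/(4r)$ occurrences in $w$. Each occurrence gives an edge $he$ crossed by $L$ with $L\cap hK=hf$.

In all cases $L\cap hK$ lies in the interior of $[1,w]$ and determines the vertex or switch used. So all these edges lie in distinct $\langle w\rangle$-orbits. \hfill$\diamond$

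\medskip
{\bf Claim 2:} $\alpha\leq3.6\,m(9S+D)/r$.

\medskip
{\it Proof of Claim 2.} Let $I$ be the segment of $L$ obtained by extending the projection of $L'$ by $m$ edges at each end. Then $m\leq|I|<3m$, so by (T1) each generator occurs fewer than $3.6m/r$ times in $I$. Let $he$ be crossed by both lines. The segment $L\cap hK$ has length less than $m$ by Lemma \ref{slice}(3). By \eqref{meets}, it lies in the interior of $I$.

If $L\cap hK$ consists only of translates of tubes, then its first and last tubes have different colours, so it contains the translate of a switch. Each switch has fewer than $3.6m/r$ translates in $I$.

Otherwise $L\cap hK$ contains a vertex $hv$, where $v$ is not a tube. Let $Y_v$ be the set of letters outside a larger one of $P_v$ and $Q_v$, so that $|Y_v|=d_v+s_v$. Since $L$ crosses $he$, its turn at $hv$ contains a letter of $Y_v$. A given letter belongs to the turn at fewer than $3.6m/r$ interior vertices of $I$. It remains to show that the sum of $d_v+s_v$ over the non-tubes is at most $9S$.

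If $v$ is a non-tube with $d_v\leq2$, then $s_v\geq1$ and $d_v+s_v\leq3s_v$. If $d_v>r$, then $d_v\geq3$ and $s_v<d_v$. Hence the sum is at most $3S+2\sum_{d_v\geq3}d_v$. In a finite tree, $\sum_{d_v\geq3}d_v\leq3\sum_{d_v\geq3}(d_v-2)$ is at most three times the number of leaves. By Lemma \ref{slice}(2), there are at most $S$ leaves. So the sum is at most $9S$. \hfill$\diamond$

\medskip
The two claims give $\alpha\leq32.4\,m(S+D)/r\leq144m\gamma/\ell$.
\end{proof}

Combining Propositions \ref{rigid} and \ref{compare} with Lemma \ref{geom}, we obtain the criterion.

\begin{thm}\label{criterion}
Let $R$ be a family of cyclically reduced words, each of which is $m$-typical, $m$-separated in $R$, and of length greater than $144m/\lambda$. Then $R$ is $\lambda$-independent.
\end{thm}

\section{Random words}

We now verify the criterion for random words, and then show that the resulting estimate has the right order.

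The letters $X_1,X_2,\dots$ of a uniformly random reduced word form a stationary Markov chain. A uniformly random cyclically reduced word of length $\ell\geq2$ is this chain conditioned on $X_\ell\neq X_1^{-1}$. That event has probability at least $2/3$, whatever the first $\ell-1$ letters are. The resulting law is invariant under cyclic shifts. Below, $C_r$ denotes a constant depending only on $r$, which may change from line to line.

\begin{lem}\label{ld}
There is an absolute constant $c_1>0$ such that, with probability at least $1-C_re^{-c_1t/r}$, a uniformly random reduced word of length $t$ satisfies \eqref{typ} with $1/20$ in place of $1/10$.
\end{lem}

\begin{proof}
On vectors with sum zero, the transition matrix acts as $-1/q$ times the permutation $x\mapsto x^{-1}$. So the conditional probability of $X_{i+5}=y$, given $X_1,\dots,X_i$, differs from $1/(2r)$ by at most $q^{-5}$. The relative error is at most $2rq^{-5}<1/50$.

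Fix $E$ with $\mu(E)\geq1/(4r)$, and divide the starting positions into residue classes modulo $7$. Within a class, the probability that a position starts a word of $E$, given the outcomes at the earlier positions, lies between $0.98\mu(E)$ and $1.02\mu(E)$. The count in the class is therefore stochastically bounded below and above by binomial variables with $t/7+O(1)$ trials and these success probabilities, the upper one capped at $1$.

We may assume that $t$ exceeds a suitable absolute constant. A relative deviation of $1/20$ from $\mu(E)t/7$ then requires a relative deviation of $1/50$ from the mean of one of these binomials. By Chernoff's bound, this has probability at most $2e^{-c_2\mu(E)t}$, with $c_2>0$ absolute. Now sum over the seven classes and the subsets $E$ of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}(i)]
Let $m=\lfloor\lambda\ell/145\rfloor$. We may assume $m\geq160r$, since otherwise the assertion is vacuous for large $C_r$. We check the hypotheses of Theorem \ref{criterion}.

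By Lemma \ref{ld}, outside an event of probability at most $C_rN\ell e^{-c_1m/r}$, all cyclic subwords of members of $R$ with length in $[m,2m)$ satisfy \eqref{typ} with $1/20$. A subword of $w^\infty$ of length $t\geq m$ is a concatenation of at most $t/m$ such words. The junctions add at most $2t/m\leq\mu(E)t/20$ to $n_E$. So all members of $R$ are $m$-typical.

A failure of $m$-separation is specified by two positions, a relabelling $\theta$ and a sign $\epsilon$. There are at most $C_r(N\ell)^2$ choices. If the positions coincide, $\epsilon=1$ and $\theta\neq{\rm id}$, then $\theta$ fixes every letter of a typical word, contrary to (T1).

Each remaining choice imposes $m$ equations of the form $x_p=\theta(x_{p'})^\epsilon$ on the letters of at most two members of $R$. At most two of these equations have $p=p'$, and each position appears in at most two equations. If we reveal the letters in order, at least $(m-2)/2$ of them are therefore determined by earlier ones. This has probability at most $(3/2)^2q^{-(m-2)/2}$. Summing over the choices completes the proof.
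\end{proof}

\begin{proof}[Proof of Theorem \ref{random}(ii)]
Let $n=\lceil\lambda\ell\rceil$ and $\ell\geq3$. The first $\ell-1$ letters of each word contain at least $\ell/(3n)$ disjoint intervals of length $n$. Given all earlier letters, such an interval avoids $a_r^{\pm1}$ with probability at least
\[\tfrac23(1-2/q)^n\geq\tfrac23e^{-3n/r}.\]
So the probability that no interval avoids $a_r^{\pm1}$ is at most $\exp(-\tfrac29N\ell e^{-3n/r}/n)$. Since $n\leq1+\frac r4\log(N\ell)$, this tends to $0$. The same argument, with intervals of length three, shows that the first word $w_1$ of $R$ contains $a_ra_r$ with probability tending to $1$.

Suppose that $w_1$ contains $a_ra_r$ and that some $w\in R$ has a subword $p$ of length $n$ avoiding $a_r^{\pm1}$. Extend $p$ to a reduced word $v\in\langle a_1,\dots,a_{r-1}\rangle$ of length greater than $\ell$. By Lemma \ref{insert}, the cyclically reduced image of $w_1$ under $a_r\mapsto va_r$ contains $v$. This image is longer than $w$ and shares $p$ with it. As $|p|\geq\lambda|w|$, the orbit of $R$ fails $C'(\lambda)$.
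\end{proof}

\section{Optimal constructions}

To prove Theorem \ref{sharp} we must avoid the constant lost in Proposition \ref{compare}. We do this by building words from blocks that all have the same length in every basis. Such words are translation equivalent in the sense of \cite{KLSS07}.

\subsection{Blocks}

The word $u=a_1^2a_2^2\cdots a_r^2a_1$ is $2$-connected, since its turns form a cycle through all $2r$ letters. For an integer $k\geq2$, let $V$ be the set of reduced words of length $k$ that neither begin nor end with $a_1^{-1}$. It contains at least half of all reduced words of length $k$. Put $\kappa=k+3$ and
\[s=a_r^{\kappa+1}a_{r-1}^{\kappa+2}\cdots a_1^{\kappa+r}.\]
A {\bf block} is a word
\[us\prod_{v\in V}(uv),\]
where the product is taken in any order. There are $M=|V|!$ blocks, all of length $\beta=|us|+|V|(k+|u|)$. Every product of blocks is cyclically reduced. By Stirling's formula,
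\begin{equation}\label{entropy}
\frac{\log_qM}{\beta}\to1\qquad\text{as }k\to\infty.
\end{equation}

By the law of large numbers for the Markov chain of Section 5, the frequencies of the elements of $\Omega$, averaged over $v\in V$, converge to $1/|\Omega|$ as $k\to\infty$. The copies of $u$ and $s$ and the junctions occupy a fraction $O(1/k)$ of a product of blocks. So for every sufficiently large $k$ there is $m=m(k)$ such that all products of blocks are $m$-typical. We fix such $k$ and $m$.

\begin{prop}\label{blocks}
Let $R$ be a family of products of blocks, where $w\in R$ has $\ell_w$ blocks. Suppose that for each $w\in R$ there is an integer $n_w\geq m$ such that
\begin{itemize}
\item[(1)] every sequence of $n_w$ consecutive blocks of $w^\infty$ occurs at only one cyclic position in the whole family;
\item[(2)] $n_w+3<\lambda\ell_w$.
\end{itemize}
Then $R$ is $\lambda$-independent.
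\end{prop}

\begin{proof}
A {\it run} is a maximal subword that is a power of one letter. In a product of blocks, the runs longer than $\kappa$ are exactly those meeting the designated copies of $s$. They occur in groups of $r$ consecutive runs, and the first run of each group has length $\kappa+1$. It follows that $\theta(s)^\epsilon$, for a relabelling $\theta$, can occur only if $\epsilon=1$, $\theta={\rm id}$, and the occurrence is a designated one.

A subword of $w^\infty$ of length $(n_w+1)\beta$ contains $n_w$ complete blocks, and in particular a copy of $s$. By the preceding paragraph and (1), $w$ is $(n_w+1)\beta$-separated in $R$. Let $(w,w',\psi)$ be a non-trivial triple. By Proposition \ref{rigid}, the projection of $\psi L_{w'}$ to $L_w$ has length less than $(n_w+1)\beta$. So it lies within $n_w+2$ consecutive blocks.

Now fix a basis $B$. Apply Lemma \ref{count}(1) to each pair of successive designated copies of $u$ on $L_w$. If $\sigma$ and $\tau$ are the initial copies of $u$ in two blocks that are $j$ blocks apart, we get $|\E(\sigma,\tau)|=j\omega$, where
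\[\omega=\|us\|_B+\sum_{v\in V}\|uv\|_B.\]
In particular $\|w\|_B=\ell_w\omega$. Take $\sigma$ in the block preceding the $n_w+2$ blocks above, and $\tau$ in the block following them. Lemma \ref{count}(2) gives
\[o_B(L_w,\psi L_{w'})\leq(n_w+3)\omega<\lambda\|w\|_B.\]
The conclusion follows from Lemma \ref{geom}.
\end{proof}

This gives explicit examples resembling the word in \cite{KQ18}.

\begin{cor}\label{infinite}
Let $X$ and $Y$ be distinct blocks. For every $\lambda$, the words
\[w_t=X^tY^tX^{t+1}Y^{t+1}\cdots X^{2t-1}Y^{2t-1},\]
where $t$ ranges over all sufficiently large powers of $2$, form an infinite $\lambda$-independent set.
\end{cor}

\begin{proof}
Any $4t$ consecutive blocks of $w_t^\infty$ contain $YX^iY$ or $XY^iX$ for some $t\leq i<2t$. This determines both $t$ and the position. The word $w_t$ has $t(3t-1)$ blocks, so Proposition \ref{blocks} applies with $n_{w_t}=4t$.
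\end{proof}

\subsection{Sharp asymptotics}

We use the Lov\'asz local lemma in the following form; see \cite[Chapter 5]{AS16}. Suppose that finitely many events are determined by independent random variables, that each has probability at most $p$, and that each shares variables with at most $d$ of the events, itself included. If $epd\leq1$, then with positive probability none of them occurs.

\begin{prop}\label{pack}
For every $\epsilon>0$ there is $n_0$ with the following property. If $n\geq n_0$, $\ell\geq2n$ and $N\ell\leq q^{(1-\epsilon)n}$, then there is an $(n/\ell)$-independent set of $N$ words of length at most $\ell$.
\end{prop}

\begin{proof}
By \eqref{entropy}, we can choose $k$ so that $\log_qM\geq(1-\epsilon/2)\beta$. Put $\ell'=\lfloor\ell/\beta\rfloor$ and $n'=\lfloor n/\beta\rfloor-5$. If $n_0$ is large enough, then
\[m\leq n'\leq\ell'/2,\qquad\frac{n'+3}{\ell'}<\frac n\ell,\qquad11n'N\ell'\leq M^{n'}.\]
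Choose $N$ cyclic sequences of $\ell'$ blocks, with all entries independent and uniform. For each pair of distinct positions, consider the event that the sequences of $n'$ blocks starting there agree.

The $n'$ equations defining this event form a forest on the set of positions. Indeed, a cycle would force an interval of $n'\leq\ell'/2$ residues to contain a coset of a non-trivial subgroup of $\mathbb Z/\ell'\mathbb Z$. So the event has probability $M^{-n'}$. It shares variables with at most $4n'N\ell'$ events. By the local lemma, some choice avoids all of them, and Proposition \ref{blocks} applies to that choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose a $\lambda$-independent set has $N_j$ members of cyclically reduced length $j$. These members and their inverses have $2jN_j$ distinct cyclically reduced conjugates. The initial segments of length $\lceil\lambda j\rceil$ of these conjugates are distinct. Hence
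\begin{equation}\label{pigeon}
2jN_j\leq2rq^{\lceil\lambda j\rceil-1}\leq2rq^{\lambda j}.
\end{equation}
Summing over $j\leq\ell$ gives the upper bound in (ii). Proposition \ref{pack}, with $n=\lambda\ell$, gives the lower bound.

For (i), let $w$ be cyclically reduced and $\lambda$-independent, of length $j$. If $\lambda j\leq1$, then each generator occurs at most once in $w$. So $w$ is primitive, and its orbit contains both $a_1$ and $a_1a_2$, contrary to $C'(\lambda)$. Thus $j>1/\lambda$, and \eqref{pigeon} gives
\[\lambda j\geq\log_q(j/r)\geq\log_q(1/(r\lambda)).\]
Conversely, let $0<\epsilon<1/3$, $\ell=\lceil(1+3\epsilon)\lambda^{-1}\log_q(\lambda^{-1})\rceil$ and $n=\lambda\ell$. For small $\lambda$ we have $\ell\leq\lambda^{-1-\epsilon}\leq q^{(1-\epsilon)n}$. So Proposition \ref{pack} applies with $N=1$.
\end{proof}

\section{Powers}

For powers we can replace typicality by the following form of Whitehead's cut vertex lemma; see \cite{W36} and \cite[Section 2.1]{BBW23}. Suppose that $w$ lies in no proper free factor and has minimal length in its orbit. Then the graph on $A^{\pm1}$ formed by the turns of $w^\infty$ is connected, and remains so after deleting any one vertex. In our terminology, every subword of $w^\infty$ of length $|w|+1$ is $2$-connected.

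\begin{prop}\label{five}
If $w$ lies in no proper free factor and $\psi L_w\neq L_w$, then $o_B(L_w,\psi L_w)\leq5\|w\|_B$ for every basis $B$.
\end{prop}

\begin{proof}
After applying an automorphism, we may assume that $w$ has minimal length in its orbit. Put $L=L_w$ and $L'=\psi L_w$, and orient $L$ in the direction of translation by $w$.

We first show that $o_A(L,L')\leq3|w|$. Otherwise the overlap contains segments $\sigma$ and $w^2\sigma$ of length $|w|+1$. Let $A'=\psi(A)$. By minimality, $\|w\|_{A'}\geq|w|=\|\psi(w)\|_{A'}$. So Lemma \ref{count}(1) gives
\[o_{A'}(L,L')\geq2\|w\|_{A'}\geq\|w\|_{A'}+\|\psi(w)\|_{A'},\]
which contradicts \eqref{commute}.

Now let $\sigma$ be the segment of $L$ of length $|w|+1$ that ends where the projection of $L'$ begins. The segment $w^5\sigma$ begins $4|w|-1\geq3|w|$ edges after that point. By Lemma \ref{count}, $o_B(L,L')\leq\|w^5\|_B=5\|w\|_B$.
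\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Suppose $w$ lies in no proper free factor. Let $x=\phi(w)^{\pm k}$ and $y=\phi'(w)^{\pm k}$ be distinct cyclically reduced words with a non-empty common initial segment $p$. Automorphisms preserve the largest exponent with which an element is a power. So $L_x=L_y$ would imply $y=x^{\pm1}$, which is impossible. Proposition \ref{five}, with $B=\phi^{-1}(A)$ and $\psi=\phi^{-1}\phi'$, now gives $|p|\leq5\|\phi(w)\|_A=5|x|/k$.

Suppose instead that $w$ lies in a proper free factor. We may assume that $w$ is cyclically reduced, begins with $a_1$, and does not involve $a_r$. Exchanging $a_1$ and $a_r$ in $w^k$ gives a word that begins with $a_r$ and does not involve $a_1$. Apply Lemma \ref{insert} to this word with $v=w^k$. No $y_i$ involves $a_1$, so there is no cancellation between $y_i$ and $v^{\pm1}$. We obtain a cyclically reduced word in the orbit of $w^k$ that contains $w^ka_r$ as a cyclic subword. Thus all of $w^k$ is a piece.
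\end{proof}

\section{Characteristic random subgroups}

Finally, we return to the setting that motivated the question. We need Greendlinger's lemma \cite[Chapter V, Section 4]{LS77}: if a set satisfies $C'(1/6)$, then every non-trivial reduced word in its normal closure contains more than half of a cyclically reduced conjugate of one of its elements or their inverses.

\begin{proof}[Proof of Theorem \ref{crs}]
By Corollary \ref{infinite}, there is a $\lambda$-independent family $(z_j)_{j\in\N}$. For $S\subseteq\Out(F)\times\N$, let $N_S$ be the normal closure of the conjugacy classes $\phi(z_j)$ with $(\phi,j)\in S$. This map is equivariant for left translation in the first coordinate, and the relators satisfy $C'(\lambda)$ and are not proper powers.

If $(\phi,j)\notin S$, then
\begin{equation}\label{indep}
\phi(z_j)\cap N_S=\emptyset.
\end{equation}
Otherwise a cyclically reduced word in this class would contain more than half of a relator indexed by $S$. By (b) these are different cyclic words, even up to inversion, so this contradicts (c). Hence the map is injective.

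By Greendlinger's lemma and induction on length, whether $g$ belongs to $N_S$ depends only on the relators indexed by $S$ that have length less than $2|g|$. By (b), only finitely many indices $(\phi,j)$ give relators of such length. Hence the map is continuous.

Now let $\Out(F)$ act on a standard probability space $(X,\nu)$, preserving $\nu$. Choose a Borel injection $f\colon X\to2^\N$. The map
\[x\mapsto S(x)=\{(\phi,j)\mid j\in f(\phi^{-1}x)\}\]
is Borel, injective and equivariant. The push-forward of $\nu$ under $x\mapsto N_{S(x)}$ is the required characteristic random subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The proof of \eqref{indep} applies to any $(1/6)$-independent word. These are exponentially generic by Theorem \ref{main}.
\end{proof}

Two constants remain undetermined. Theorem \ref{random} locates the threshold for random words only up to an absolute factor, and we have not found the least constant that can replace $5$ in Theorem \ref{powers}.

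\end{document}
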